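\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Maximising $H$-Colourings by Recolouring a Leaf}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Write $\hom(G,H)$ for the number of $H$-colourings of $G$, that is, of homomorphisms from $G$ to $H$. Guggiari and Scott showed that, for fixed $H$ and $\delta\geq3$ and large $n$, no connected $n$-vertex graph with minimum degree at least $\delta$ has more $H$-colourings than $K_{\delta,n-\delta}$.

We give a short, self-contained proof of this theorem, including the case of equality. The Erd\H{o}s--P\'osa theorem and the structural analysis in the original proof are replaced by one double count, in which a leaf of a spanning tree is recoloured. The proof gives an explicit bound on $n$.

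We also deduce their theorem on graphs of large minimum degree that need not be connected.
\end{abstract}

\section{Introduction}
Let $G$ and $H$ be finite graphs without multiple edges, where loops are allowed in $H$ but not in $G$. An \textit{$H$-colouring} of $G$ assigns a vertex of $H$ (a \textit{colour}) to each vertex of $G$ so that adjacent vertices receive adjacent colours. There are $\hom(G,H)$ such assignments.

Which connected graph on $n$ vertices with minimum degree at least $\delta$ has the most $H$-colourings? Engbers \cite{E17} proved that the answer is $K_{\delta,n-\delta}$ when $\delta\geq2$, $H$ is connected and non-regular, and $n$ is large. For regular $H$ this can fail when $\delta=2$: Engbers and Galvin \cite{EG17} showed that a long cycle does better for $H=K_4$. Guggiari and Scott \cite{GS19} proved that there are no exceptions once $\delta\geq3$. In Section \ref{sec:main}, we give a simpler proof of their theorem, with an explicit threshold.

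\begin{theorem}
\label{thm:main}
Let $\delta\geq3$, and let $H$ be a connected graph with $q$ vertices and maximum degree $k$. If $n\geq12q^2k^{2\delta+4}$, then every connected $n$-vertex graph $G$ with minimum degree at least $\delta$ satisfies
\[
\hom(G,H)\leq\hom(K_{\delta,n-\delta},H).
\]
Unless $H$ is a complete looped graph or a complete balanced bipartite graph, the only graph attaining equality is $K_{\delta,n-\delta}$.
\end{theorem}
\noindent
For connected $G$, the count $\hom(G,H)$ is additive over the components of $H$, so the theorem extends at once to every $H$.

\begin{corollary}
\label{cor:main}
The inequality of Theorem \ref{thm:main} also holds when $H$ is disconnected. It is strict for $G\neq K_{\delta,n-\delta}$ unless every component of $H$ is a complete looped graph or a complete balanced bipartite graph.
\end{corollary}

The proofs in \cite{E17} and \cite{GS19} first show that an extremal graph has a vertex cover of bounded size, and then find $\delta$ vertices with linearly many common neighbours. Engbers obtains the cover by ruling out long paths, which uses the non-regularity of $H$. Guggiari and Scott bound the number of disjoint cycles, apply the Erd\H{o}s--P\'osa theorem, and control the remaining forest with three further counting arguments. Engbers, Erey, Fox and He \cite{EEFH21} later adapted this method to graphs of given chromatic number.

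We need neither the cover nor the large common neighbourhood. Call a vertex \textit{constrained} in a colouring if its neighbours leave it fewer than $k$ possible colours. Recolouring leaves shows that every large connected graph with minimum degree at least $3$ has a vertex that is constrained in only $o(k^n)$ colourings. On the other hand, apart from the two exceptional types of $H$, a graph other than $K_{\delta,n-\delta}$ can be extremal only if each of its vertices is constrained in at least $k^{n-\delta-2}$ colourings. The first of these facts is the new ingredient. The second comes from the counts that close the proofs in \cite{E17,GS19}, which we apply to the neighbourhood of an arbitrary vertex.

In Section \ref{sec:large}, the same lemmas give a quick proof of another theorem from \cite{GS19}, in which $G$ may be disconnected.

\begin{theorem}
\label{thm:large}
Let $H$ have maximum degree $k$, and suppose that no component of $H$ is $K_{k,k}$ or the complete looped graph on $k$ vertices. If $\delta\geq\delta_0(H)$ and $n\geq n_0(\delta,H)$, then $K_{\delta,n-\delta}$ has strictly more $H$-colourings than any other $n$-vertex graph with minimum degree at least $\delta$.
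\end{theorem}

\begin{convention}
We always write $q$ for the order of $H$ and $k$ for its maximum degree. The degree of $a$ is $|N(a)|$, where $a\in N(a)$ if $a$ is looped; thus $k\leq q$. Colours of degree $0$ can never be used, so we assume that there are none. (For connected $H$, this excludes only the single unlooped vertex, for which all our counts are $0$; this case is tacitly excluded in \cite{GS19} too.) Trees are rooted, and a \textit{leaf} is a vertex with no children.
\end{convention}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}
We use two quantities, the first of which is due to Engbers \cite{E15}.

\begin{definition}
Let $s=s(\delta,H)$ count the $\delta$-tuples of colours that have $k$ common neighbours in $H$. A vertex $v$ of $G$ is \textit{free} in an $H$-colouring if the colours on $N_G(v)$ have $k$ common neighbours, and \textit{constrained} otherwise. Let $c(v)$ count the $H$-colourings of $G$ in which $v$ is constrained.
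\end{definition}
\noindent
Repeating a colour of degree $k$ shows that $s\geq1$, and colouring the class of size $\delta$ first shows that
\begin{equation}
\label{eq:lower}
\hom(K_{\delta,n-\delta},H)\geq sk^{n-\delta}.
\end{equation}
The following switching argument is the heart of the proof.

\begin{lemma}
\label{lem:recolour}
If a graph $G$ on $n\geq2$ vertices has a spanning tree with $\ell$ leaves, then one of these leaves $v$ satisfies $c(v)<2qk^n/\ell$.
\end{lemma}

\begin{proof}
For each colour $a$, fix a set $M(a)\supseteq N(a)$ of exactly $k$ colours. Let $\Omega$ be the set of maps $\phi:V(G)\to V(H)$ such that $\phi(w)\in M(\phi(u))$ whenever $w$ is a child of $u$ in the tree. Then $|\Omega|=qk^{n-1}$, and $\Omega$ contains every $H$-colouring of $G$.

Consider a pair $(\psi,v)$, where $\psi$ is an $H$-colouring and $v$ is a leaf that is constrained in $\psi$. Let $u$ be the parent of $v$. One of the $k$ colours in $M(\psi(u))$ is not a common neighbour of the colours on $N_G(v)$. Recolour $v$ with such a colour, and call the resulting map $\phi$. Since $v$ has no children, $\phi\in\Omega$. Moreover, $\phi$ sends at least one edge of $G$ to a non-edge of $H$, and every such edge contains $v$.

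Given $\phi$, there are therefore at most two possibilities for $v$. Given $\phi$ and $v$, there are at most $k-1$ possibilities for $\psi$, as $\psi(v)\in M(\phi(u))\setminus\{\phi(v)\}$. So the number of pairs is
\[
\sum_{v\text{ a leaf}}c(v)\leq2(k-1)|\Omega|<2qk^n.\qedhere
\]
\end{proof}
\noindent
To apply this, we want a tree with many leaves. The next lemma is a weak form of a well-known result (see Kleitman and West \cite{KW91}).

\begin{lemma}
\label{lem:leaves}
A connected $n$-vertex graph $G$ with minimum degree at least $3$ has a spanning tree with at least $\sqrt{n/3}$ leaves.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest number of leaves in a subtree of $G$. Attaching a new vertex to a tree never reduces the number of leaves, so some spanning tree has $\ell$ leaves. Any connected set of vertices has at most $\ell$ neighbours outside itself, since these can all be attached as leaves to a tree spanning the set.

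Split $V(G)$ into non-empty layers $L_0,\dots,L_{d-1}$ by distance from a fixed vertex. Each ball $L_0\cup\dots\cup L_i$ is connected, so every layer has at most $\ell$ vertices, and $n\leq d\ell$. Now take a shortest path $P$ from $L_0$ to $L_{d-1}$; it has one vertex in each layer. Each of its $d$ vertices has at most two neighbours on $P$, and hence a neighbour off $P$. Each vertex off $P$ has at most three neighbours on $P$. Thus $P$ has at least $d/3$ outside neighbours, so $d\leq3\ell$ and $n\leq3\ell^2$.
\end{proof}
\noindent
Our last lemma is the observation behind Engbers' bound on colourings of paths \cite{E15}.

\begin{lemma}
\label{lem:pair}
Suppose that no component of $H$ is $K_{k,k}$ or the complete looped graph on $k$ vertices. If $A$ and $B$ are sets of at most $k$ colours each, then at most $k^2-1$ pairs in $A\times B$ are adjacent.
\end{lemma}

\begin{proof}
Otherwise $|A|=|B|=k$ and all the pairs are adjacent. As $k$ is the maximum degree, $N(a)=B$ for all $a\in A$ and $N(b)=A$ for all $b\in B$, so $A\cup B$ spans a component. If $A$ and $B$ are disjoint, this component is $K_{k,k}$. If $a\in A\cap B$, then $A=N(a)=B$, and it is the complete looped graph on $k$ vertices.
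\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Once a non-empty set of vertices of $G$ has been coloured, we can continue \textit{greedily}, always choosing a vertex with a coloured neighbour, so that there are at most $k$ options at each step. In particular, $\hom(G,H)\leq qk^{n-1}$. If $H$ is a complete looped graph or $K_{k,k}$, then $K_{\delta,n-\delta}$ attains this bound and we are done.

Assume that $H$ is neither of these, and suppose that $G\neq K_{\delta,n-\delta}$ but $\hom(G,H)\geq\hom(K_{\delta,n-\delta},H)$. By Lemmas \ref{lem:recolour} and \ref{lem:leaves}, there is a vertex $v$ with
\begin{equation}
\label{eq:rare}
c(v)<qk^n\sqrt{12/n}\leq k^{n-\delta-2}.
\end{equation}
Let $Y$ be a set of $\delta$ neighbours of $v$.

\medskip\noindent
\textit{Claim 1: $G-Y$ has an edge.}\\
If not, then every vertex outside $Y$ is adjacent to all of $Y$. So $G$ consists of $K_{\delta,n-\delta}$ and at least one extra edge $yy'$ inside $Y$. Adjacency in $H$ is not transitive, since $H$ is connected and is not a complete looped graph. Hence there are non-adjacent colours $a$ and $b$ (possibly equal) with a common neighbour $z$. Give colour $a$ to $y$, colour $b$ to the rest of $Y$, and colour $z$ to all other vertices. This is an $H$-colouring of the spanning subgraph $K_{\delta,n-\delta}$ but not of $G$. So $\hom(G,H)<\hom(K_{\delta,n-\delta},H)$, a contradiction.

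\medskip\noindent
\textit{Claim 2: $v$ is free in at most $s(k^2-1)k^{n-\delta-2}$ colourings.}\\
Take a component of $G-Y$ that has an edge. As $G$ is connected, it contains a vertex $x_1$ with a neighbour in $Y$. Let $x_1\dots x_r$ be a longest path in $G-Y$ starting at $x_1$, so $r\geq2$, and put $Z=Y\cup\{x_1,\dots,x_{r-2}\}$. Then $x_{r-1}$ has a neighbour in $Z$. So does $x_r$, because it has at least two neighbours and the path cannot be extended.

If $v$ is to be free, there are at most $s$ ways to colour $Y$. Next colour $x_1,\dots,x_{r-2}$ greedily. Each of $x_{r-1}$ and $x_r$ now has a coloured neighbour, which confines it to a set of at most $k$ colours. By Lemma \ref{lem:pair}, there are at most $k^2-1$ ways to colour these two adjacent vertices. Finishing greedily proves the claim.

\medskip\noindent
Adding the bounds in Claim 2 and \eqref{eq:rare}, and using $s\geq1$, we get
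\[
\hom(G,H)<s(k^2-1)k^{n-\delta-2}+k^{n-\delta-2}\leq sk^{n-\delta}.
\]
By \eqref{eq:lower}, this contradicts our assumption on $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:large}}
\label{sec:large}
For a graph $F$ on $m$ vertices, put $w(F)=\hom(F,H)/k^m$. This quantity is multiplicative over the components of $F$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $F$ be a connected graph on $m$ vertices with minimum degree at least $\delta\geq3$. Any given vertex is free in at most $sk^{m-\delta}$ colourings, as we see by colouring $\delta$ of its neighbours and continuing greedily. Lemmas \ref{lem:recolour} and \ref{lem:leaves} therefore give
\begin{equation}
\label{eq:weight}
w(F)<sk^{-\delta}+q\sqrt{12/m}.
\end{equation}
The entries of a tuple counted by $s$ all have the same neighbourhood, of size $k$. By Lemma \ref{lem:pair}, at most $k-1$ colours can share such a neighbourhood, so $s\leq q(k-1)^{\delta-1}$. Since also $m>\delta$, we can choose $\delta_0(H)\geq3$ so that $w(F)\leq1/2$ for every such $F$ whenever $\delta\geq\delta_0(H)$.

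Fix $\delta\geq\delta_0(H)$, and let $G$ be an $n$-vertex graph with minimum degree at least $\delta$ and $\hom(G,H)\geq\hom(K_{\delta,n-\delta},H)$. If $G$ has $t$ components, then \eqref{eq:lower} gives
\[
sk^{-\delta}\leq w(G)\leq2^{-t},
\]
so $t\leq\delta\log_2k$. A largest component $G_1$ has at least $n/t$ vertices, so for large $n$ we have $w(G_1)<2sk^{-\delta}$ by \eqref{eq:weight}. If $t\geq2$, then $w(G)\leq w(G_1)/2<sk^{-\delta}$, which is impossible.

Thus $G$ is connected. By hypothesis, a component of $H$ with a vertex of degree $k$ is neither a complete looped graph nor a complete balanced bipartite graph. For large $n$, Corollary \ref{cor:main} now gives $G=K_{\delta,n-\delta}$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Our proof of Theorem \ref{thm:main} uses $\delta\geq3$ only to find a spanning tree with many leaves; everything else works for $\delta=2$. So let $H$ be connected and not of either exceptional type, and let $G\neq K_{2,n-2}$ be a connected $n$-vertex graph with minimum degree at least $2$. If $G$ has at least as many $H$-colourings as $K_{2,n-2}$, then every spanning tree of $G$ has fewer than $2qk^4$ leaves. The long cycles of Engbers and Galvin are examples of such graphs.

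We chose Lemma \ref{lem:leaves} for its short proof. In fact, every connected $n$-vertex graph with minimum degree at least $3$ has a spanning tree with at least $n/4$ leaves \cite{KW91}. Using this in \eqref{eq:rare} lowers the threshold in Theorem \ref{thm:main} to $n\geq8qk^{\delta+2}$. Some dependence on $H$ is necessary: Engbers \cite{E17} showed that $K_{\delta,n-\delta}$ need not be extremal for $H=K_q$ when $q$ is large in terms of $n$. It would be interesting to know the true order of the threshold.

\end{document}
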